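# A short proof of linear certificates for binary membership comparability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Daniel proved that every binary membership-comparable language lies in NP/(3n+5) ∩ coNP/(3n+5), with common advice, witnesses of at most 5n+12 bits, and at most six comparator calls. We give a shorter proof. It takes a maximal family of disjoint tournaments and uses only the fact that every tournament has a king. The resulting verifier needs witnesses of 2n+4 bits and three calls. A separate short argument lowers the advice to 2n+2 bits.

## 1. Known results and what is new

A *binary comparator* for a language $L\subseteq\{0,1\}^*$ is a function $g$ with values in $\{0,1\}^2$ such that

$$g(x,y)\ne(\chi_L(x),\chi_L(y)).$$

We require this only for distinct strings $x,y$ of equal length. Every binary membership-comparable language (the class 2-mc) has, by definition, such a comparator computable in polynomial time. The class contains all P-selective sets.

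Let $g$ be a polynomial-time comparator for $L$. Say that $L$ has **$(\alpha,\omega,\kappa)$-certificates** if there are a deterministic polynomial-time verifier $V$ and advice strings $a_n$ of length $\alpha(n)$ with the following two properties.

- For all $n\ge0$, $x\in\{0,1\}^n$ and $b\in\{0,1\}$,
$$b=\chi_L(x)\iff \exists w\in\{0,1\}^{\le\omega(n)}\ \ V(x,b,a_n,w)=1.$$
- $V$ calls $g$ at most $\kappa$ times, always on two distinct $n$-bit strings.

Taking $b=1$ and $b=0$ then gives $L\in \mathrm{NP}/\alpha(n)\cap\mathrm{coNP}/\alpha(n)$, with the same advice for both classes.

**Previous results.** Ko [6] showed that P-selective sets have quadratic deterministic advice. Hemaspaandra and Torenvliet [5] showed that $n+1$ bits of nondeterministic advice suffice for them and that $n$ bits do not. Hemaspaandra, Nasipak and Parkins [4] obtained linear-length witnesses from the king theorem of Landau [7]. Amir, Beigel and Gasarch [1] showed that comparability of any constant arity implies membership in P/poly.

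For 2-mc, the best nondeterministic bound I know of, and the only proof of it I know of, are due to Ben Daniel.

**Theorem A** ([2, Theorem 3.1]). *Every language with a polynomial-time binary comparator has $(3n+5,\ 5n+12,\ 6)$-certificates.*

**This paper.** The main contribution is a simpler proof, given in full in Section 2. It yields the following statement.

**Theorem 1.** *Every language with a polynomial-time binary comparator has $(3n+3,\ 2n+4,\ 3)$-certificates.*

Padding the advice with two zeros gives Theorem A. Section 3, which is not needed for Theorem A, also lowers the advice coefficient.

**Theorem 2.** *Every language with a polynomial-time binary comparator has $(2n+2,\ 2n+3,\ 3)$-certificates.*

Ben Daniel asks [2, Section 8] whether the advice coefficient 3, the certificate constant, or the number of calls can be reduced. Theorem 2 reduces all three at once.

Neither proof relies on any cited result. Both verifiers use $g$ only as a black box, so both theorems hold relative to every oracle, as Theorem A does. Section 4 says which ideas come from [2] and which steps have been removed.

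## 2. Proof of Theorem 1

Fix $n$. A *literal on* $x\in\{0,1\}^n$ is a pair $u=(x,b)$, read as the assertion "$\chi_L(x)=b$". Its negation is $\bar u=(x,1-b)$. The verifier is given a literal and must certify that it is true.

For strings $x<y$, the answer $g(x,y)=(i,j)$ gives the true clause $(x,1-i)\vee(y,1-j)$. So each unordered pair of distinct strings carries exactly one clause. Write

$$u\to v\quad\text{if } u=v\text{, or if }\bar u\vee v\text{ is one of these clauses.}$$

An arrow can be checked with at most one call. Arrows preserve truth, and $u\to v$ implies $\bar v\to\bar u$.

Call $u$ and $v$ *adjacent* if $u\to v$ or $v\to u$. For distinct true literals $u,v$, the clause on their strings is $\bar u\vee v$, $u\vee\bar v$ or $u\vee v$. Hence

$$\text{if true literals }u,v\text{ are not adjacent, then }\bar u\to v. \tag{1}$$

A *tournament* is a nonempty set of pairwise adjacent true literals. The *vote* of a string $z$ on a string $x\ne z$ is the literal on $x$ that occurs in their clause. A string does not vote on itself. Finally, for a true literal $t$, put

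$$E(t)=\{u : u\text{ is true and }u\to t\}.$$

Note that $t\in E(t)$. We make three observations.

**(a)** *Let $t$ be the true literal on $z$. Then $z$ votes for every true literal $u\notin E(t)$.*

Such a $u$ lies on a string other than $z$. If $z$ voted for $\bar u$, then the clause, being true, would be $\bar u\vee t$. That would mean $u\to t$.

**(b)** *If $E(t)$ is not a tournament, there is a walk of three arrows from $\bar t$ to $t$.*

Take nonadjacent $u,v\in E(t)$. Then $\bar t\to\bar u\to v\to t$, where the middle arrow comes from (1).

**(c)** (Landau) *Every tournament $K$ has a king: an element $k$ such that each $v\in K$ satisfies $k\to u\to v$ for some $u$.*

Choose $k\in K$ with the most arrows into $K$, and suppose that $v\in K$ is not reached in this way. Then $v\to u$ for every $u\in K$ with $k\to u$. Also $v\to v$, whereas $k\not\to v$. So $v$ has more arrows into $K$ than $k$ has, a contradiction.

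**The argument.** Among the sets $E(t)$ that are tournaments, choose a maximal family of pairwise disjoint ones.

*Case 1: the family has at least three members, say $E(t_1),E(t_2),E(t_3)$.*

Advise the three strings on which $t_1,t_2,t_3$ lie. The verifier accepts a literal if at least two of these strings vote for it.

A true literal lies in at most one of the three sets, so by (a) it receives at least two votes. Its negation therefore receives at most one.

*Case 2: the family has at most two members.*

Advise two true literals $k_1,k_2$, not necessarily distinct, that include a king of each member. The verifier accepts a literal $t$ if the witness exhibits a walk

$$s\to u\to v\to t\qquad\text{with } s\in\{k_1,\,k_2,\,\bar t\,\}. \tag{2}$$

If $t$ is false, then all three choices of $s$ are true, so no such walk exists.

Now let $t$ be true. If $E(t)$ is not a tournament, (b) gives the walk. If it is a tournament, then by maximality it shares an element $v$ with some member of the family. The king $k_i$ of that member gives $k_i\to u\to v\to t$.

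**Resources.** The advice is one bit naming the case, followed by either three strings or two literals, padded to $3n+3$ bits. Case 1 needs no witness. In Case 2 the witness consists of $u$, $v$ and two bits selecting $s$, which is $2n+4$ bits. The verifier checks three votes or three arrows, so it makes at most three calls, each on distinct $n$-bit strings. ∎

## 3. Two advised literals suffice

We now prove Theorem 2, keeping the notation of Section 2. The advice will be an ordered pair of literals, which takes $2n+2$ bits. The verifier tells the two cases below apart by whether these literals are equal.

Call a true literal $t$ *unforced* if there is no walk of three arrows from $\bar t$ to $t$. By (b), $E(t)$ is then a tournament. Moreover,

$$\text{if $t$ is unforced, $v$ is true and } v\to u\to t,\text{ then $v$ and $t$ are adjacent.} \tag{3}$$

Otherwise (1) would give $\bar t\to v\to u\to t$.

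*Case 1: the sets $E(t)$ with $t$ unforced intersect pairwise.*

Let $k$ be a king of one of these sets, or any true literal if there are none. Advise $(k,k)$ and use the test (2) with $s\in\{k,\bar t\,\}$. The witness has $2n+3$ bits and the test makes at most three calls.

As before, no false literal is accepted. If $t$ is unforced, then $E(t)$ meets the tournament of which $k$ is a king, so there is a walk from $k$. Every other true literal $t$ has a walk from $\bar t$ by definition.

*Case 2: there are unforced $p,q$ with $E(p)\cap E(q)=\varnothing$.*

The literals $p$ and $q$ are not adjacent, since otherwise one of them would lie in both sets. We claim that **no arrow joins $E(p)$ and $E(q)$**.

By symmetry, suppose that $v\to u$ with $v\in E(q)$ and $u\in E(p)$. Then $v\to u\to p$, so $v$ and $p$ are adjacent by (3). Since $v\notin E(p)$, we have $p\to v$. But then $p\to v\to q$, and (3) makes $p$ and $q$ adjacent, a contradiction.

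Among the true literals $c$ with $E(c)\subseteq E(p)$, choose one with $|E(c)|$ smallest. Choose $d$ with $E(d)\subseteq E(q)$ in the same way. Then $E(c)$ and $E(d)$ are disjoint, and in particular $c\ne d$. Advise $(c,d)$.

Call a literal *trusted* if the strings of $c$ and $d$ both vote for it. Observation (a) gives two facts.

- Every true literal outside $E(c)\cup E(d)$ is trusted.
- Every true literal receives at least one of the two votes, so no false literal is trusted.

The verifier accepts $t$ if $t\in\{c,d\}$, or if the witness is a trusted literal $v$ with $v\to t$. This takes $n+1$ witness bits and at most three calls, and it accepts only true literals.

Conversely, let $t\notin\{c,d\}$ be true. If $t\notin E(c)\cup E(d)$, take $v=t$. Otherwise assume by symmetry that $t\in E(c)$. The only clause on the strings of $t$ and $c$ is then $\bar t\vee c$, so $c\notin E(t)$.

If $E(t)$ were contained in $E(c)$, it would therefore be strictly smaller, contrary to the choice of $c$. So there is some $v\in E(t)\setminus E(c)$. Since $v\to t$ and $t\in E(p)$, the claim gives $v\notin E(q)$, and hence $v\notin E(d)$. Thus $v$ is trusted and is a witness for $t$. ∎

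## 4. Comparison with the earlier proof, and credit

Several ideas used here are Ben Daniel's [2]: working with implications between literals, observations (1) and (a), certifying a literal by a walk from its negation, and the alternative between walks and a three-vote majority. What is new is how that alternative is proved.

The proof in [2] has four steps, each of which is removed or reduced in Section 2.

| Step in [2] | In Section 2 |
|---|---|
| Prove by induction the Chvátal–Lovász theorem [3] for arbitrary digraphs, and take an independent two-step cover of all true literals (Lemma 3.2). | Only the tournament case is used. It is the degree count (c), which is already the standard tool for P-selective sets. |
| Divide the cover into literals that are forced within four steps and literals that are not. | There is no cover to divide. Observation (b) applies directly to the input literal. |
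| Combine independence, covering and non-forcing to show that no true literal points to two unforced cover elements (Lemma 3.3). This makes the majority correct. | No such lemma is needed. The voters' errors lie in sets that were chosen to be disjoint. |
| Use two certificate formats. One proves an auxiliary literal by a forcing walk and then derives the input from it by a second walk. | Every certificate is a single walk of the form (2). |

The change is to work with the sets $E(t)$ in place of a global cover. Each such set has two roles: it contains all the errors of one voter, and each of its elements implies $t$. So three disjoint sets give an exact majority, while intersecting tournaments give short walks from a king.

That a maximal disjoint subfamily meets every set of the family is the familiar argument that a maximal matching gives a vertex cover. The choice of a smallest $E(c)$ in Section 3 adapts the standard argument for uncovered vertices of tournaments [8].

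I do not claim that the constants in Theorem 2 are optimal. By [5], $n$ advice bits do not suffice, so the best advice coefficient for 2-mc lies between 1 and 2.
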